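\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{natbib,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\renewcommand{\S}{\mathbb S}\renewcommand{\P}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\HN}{\mathscr H_N}\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\mathrm e}\renewcommand{\d}{\mathrm d}\newcommand{\bs}{\mathbf s}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\df}{\operatorname{def}}

\title{Hardness of Smale's 7th problem and of Coulomb gas sampling\\ with a few prescribed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

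\begin{document}
\maketitle

\begin{abstract}
We show that, under the exponential time hypothesis, Smale's 7th problem has no polynomial time solution once $(\log N)^C$ of the $N$ points are prescribed. The same holds for sampling the Coulomb gas on the sphere conditioned on these points, at every inverse temperature above an absolute constant. With $N^\varepsilon$ prescribed points both problems are NP-hard. Since sampling is easy at high temperature, the conditioned gas has a computational phase transition.
\end{abstract}

\section{Introduction and statement of the result}

\paragraph{Smale's 7th problem.}
Write $\S$ for the unit sphere of $\R^3$, $\sigma$ for its normalized area measure, and
$$\HN(x_1,\ldots,x_N):=-\sum_{i\ne j}\log\|x_i-x_j\|.$$
\cite{Sma} asks for an algorithm that finds, in time polynomial in $N$, a configuration such that
\begin{equation}\label{smale}
\HN(x)-\min\HN\le c\log N .
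\end{equation}

\paragraph{Expansions and constructions.}
\cite{BS} expanded $\min\HN$ through order $N$. The linear coefficient was conjectured by \cite{BHS}, and a recent preprint proves this conjecture \citep{OAa}. \cite{Kabra} construct, in linear time, points whose energy exceeds the three-term expansion by order $N^{2/3}$, under a locality assumption. The precision $\log N$ lies far beyond these results.

\paragraph{The Coulomb gas on the sphere.}
Let $\P_{N,\beta}$ be the probability measure proportional to $\e^{-\beta\HN}\sigma^{\otimes N}$. \cite{BH} proved that a sample of $\P_{N,N}$ satisfies \eqref{smale} with $c=10$, except with probability $\e^{-N\log N}$. They left open whether such a sample can be produced in polynomial time, and they expected sampling to become harder as $\beta$ grows.

\paragraph{Prescribed points.}
The only input of these two problems is $N$, and this stands in the way of a hardness proof. One near-minimizer for each $N$ is polynomial advice, so NP-hardness of \eqref{smale} would give $\mathrm{NP}\subset\mathrm{P/poly}$; see \cite{NE} for this observation in the setting of Coulomb crystals. We show that very little extra input suffices. We keep the sphere, the energy and the tolerance, and fix the positions of a few points.

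The input is now $N$, in unary, and distinct rational points $y=(y_1,\ldots,y_k)$ of $\S$, called \emph{pins}. The \emph{completion problem} is to find $x\in\S^{N-k}$ with
$$\HN(x,y)-\min\HN(\cdot,y)\le c\log N.$$
Let $\P^y_{N,\beta}$ be the conditional law of the other particles, proportional to $\e^{-\beta\HN(\cdot,y)}\sigma^{\otimes(N-k)}$. A randomized algorithm \emph{samples} $\P^y_{N,\beta}$ if its output $\tilde x$ can be coupled with $x\sim\P^y_{N,\beta}$ so that $\max_i\|\tilde x_i-x_i\|\le1/N$ with probability at least $1/2$. For $k=0$ these are the two questions above.

Algorithms are Turing machines. We use the exponential time hypothesis (ETH) of \cite{IP} in its randomized form: 3-SAT with $\nu$ variables has no randomized algorithm running in time $2^{o(\nu)}$.

\begin{theorem}\label{th:main}
There are absolute constants $\beta_0$ and $C$ such that the following holds for every $c>0$ and every choice of $\beta=\beta(N)\ge\beta_0$.
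\begin{enumerate}
\item[(a)] Restrict the inputs to $k\le(\log N)^C$. Under ETH, no polynomial time algorithm solves the completion problem, and none samples $\P^y_{N,\beta}$.
\item[(b)] Fix $\varepsilon>0$ and restrict the inputs to $k\le N^\varepsilon$. The completion problem is NP-hard, and no polynomial time algorithm samples $\P^y_{N,\beta}$ unless $\mathrm{NP}=\mathrm{RP}$.
\end{enumerate}
\end{theorem}

The theorem covers the value $\beta=N$ of Beltr\'an and Hardy, and it also covers constant temperatures. Combined with the sampling algorithm of \cite{ALOV}, it shows that the complexity changes with $\beta$.

\begin{corollary}\label{co:main}
For fixed $0<\beta\le1$, the laws $\P^y_{N,\beta}$ can be sampled in polynomial time for all $y$. For fixed $\beta\ge\beta_0$ they cannot, unless $\mathrm{NP}=\mathrm{RP}$.
\end{corollary}

Theorem \ref{th:main} does not decide the case $k=0$. It shows that, under ETH, no method for that case can remain valid when a polylogarithmic number of particles are frozen. In particular, the program of Beltr\'an and Hardy cannot be completed by a sampler whose guarantee is uniform under conditioning. The hard inputs are not degenerate: the pins in (a) are separated at the natural scale $N^{-1/2}$, and they lie in a cap of radius $(\log N)^CN^{-1/2}$. Our constants are very large and we have not tried to reduce them.

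\paragraph{Earlier hardness results.}
Maximizing a subdeterminant is NP-hard \citep{CM}, and so is approximating the normalizing constant of a large power of a determinantal measure \citep{Ohs}. These reductions use general matrices, whereas ours must be Vandermonde matrices. Planar spin systems are hard at zero temperature \citep{Bar} and at low positive temperature \citep{GJM}, but their interactions have finite range. For the quantum Coulomb energy with prescribed nuclei in $\R^3$, see \cite{OAb}. We know of no earlier hardness result for the logarithmic gas on the sphere.

At fixed temperature the main obstacle is that a positive fraction of the particles are misplaced, and these defects interact through unscreened logarithmic forces. In Section \ref{sec:amp} we build from noisy charges a two-state system whose noise is polynomially small, by a recursion in the spirit of \cite{vN}. It combines the contour argument of \cite{Pei} with the smearing of \cite{Ons}. In Section \ref{sec:proof} we wire such systems into an instance of Max-Cut and realize it with pins. There the maximum principle shows that the remaining free particles cannot interfere.

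\section{Amplification for a gas of half-integer charges}\label{sec:amp}

Let $\cA\subset\C$ be a finite set of \emph{sites}, of even cardinality. For $q\in\{\pm\frac12\}^\cA$ set
$$\cE(q):=-\sum_{a\ne a'}q_aq_{a'}\log|a-a'|,\qquad \mu:=\sum_aq_a\delta_a,\qquad Q:=\sum_aq_a\in\Z.$$
Expectations are taken under the law proportional to $\e^{-\beta\cE}$. For real signed measures, write
$$m_l(\nu):=\int z^l\d\nu,\qquad\|\nu\|^2:=\sum_{l\ge0}|m_l(\nu)|^2,\qquad I(\nu,\nu'):=-\iint\log|z-z'|\,\d\nu\,\d\nu'.$$
We need two classical formulas. Take two measures in $D(0,\frac18)$ with moments $m_l$ and $m_l'$, and move them by $z\mapsto c+tz$ and $z\mapsto c'+t'z$, where $|t|,|t'|\le|c-c'|/4$. Their interaction is then
\begin{equation}\label{multi}
-m_0m_0'\log|c-c'|+\Re\sum_{l+l'\ge1}\frac{(-1)^l}{l+l'}\binom{l+l'}l\frac{t^lt'^{\,l'}m_lm'_{l'}}{(c-c')^{l+l'}}.
\end{equation}
Next, if $\nu$ has finite energy and lives in $\overline D(0,r)$, then
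\begin{equation}\label{green}
I(\nu,\nu)=I_r(\nu)+m_0(\nu)^2\log\frac1r+\sum_{l\ge1}\frac{|m_l(\nu)|^2}{l\,r^{2l}}.
\end{equation}
Here $I_r\ge0$ is the Green energy in $D(0,r)$, which vanishes for measures on the boundary.

\paragraph{Cells.}
A \emph{cell} is a set $\cA\subset D(0,\frac18)$, invariant under $\iota(z):=-\bar z$, together with a sign $s=\pm1$ computed from $q$ and from independent fair coins. We require the law of $(q,s)$ to be invariant under $(q,s)\mapsto(-q,-s)$ and under $(q,s)\mapsto(q\circ\iota,-s)$. The \emph{signal} and the \emph{noise} of the cell are
$$\bar\mu:=\E[s\mu\mid Q=0],\qquad\xi:=\mu-s\bar\mu.$$
By symmetry, $\E[\xi\mid s,\,Q=0]=0$, and the pair $(\|\xi\|,|Q|)$ is independent of $s$. The moments $\bar m_l:=m_l(\bar\mu)$ are real for odd $l$ and imaginary for even $l$, and $\bar m_0=0$.

Five constants are chosen in the order $\rho,\lambda,w_0,\gamma,\beta_0$. The numbers $\rho,\lambda,\gamma\in(0,1)$ are small, $1/\rho$ is an integer, and $w_0,\beta_0$ are large. In this section $C$ and the $O(\cdot)$ terms depend on none of them, unless we say otherwise. We always assume that $\beta\ge\beta_0$, that $w\ge w_0$ is an odd integer, and that $P>0$ satisfies
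\begin{equation}\label{standing}
\tfrac\gamma2\log w\le P^2\le2\gamma\log w.
\end{equation}
In particular $\beta P\ge1$ and $P\le2\sqrt{\log w}$. Set $\Phi:=\exp\beta(\frac12\|\xi\|^2+P\|\xi\|)$. A cell is \emph{$(w,P)$-quiet} if
\begin{equation}\label{quiet}
\E\big[\|\xi\|^2\Phi;\,Q=0\big]\le\beta^{-2}w^{-20},\qquad\E\big[\Phi\,w^{\beta|Q|};\,Q\ne0\big]\le1.
\end{equation}
Since $\Phi-1\le\Phi\log\Phi$, the Cauchy--Schwarz inequality then gives
\begin{equation}\label{phi}
\E[\Phi-1;\,Q=0]\le w^{-9}.
\end{equation}
A cell is \emph{$(w,P)$-tuned} if
$$\bar m_1=\frac P{\rho w},\qquad|\bar m_2|,|\bar m_3|\le\bar m_1,\qquad|\bar m_4|\ge10^{-5}P,\qquad\|\bar\mu\|\le P.$$
The strong fourth moment will align neighbouring cells. The weak dipoles will add up to the signal of the next level.

\paragraph{Assemblies.}
An \emph{assembly} is a union of at most $w^5$ copies $c_i+t_i\cA$ of a cell, with $t_i$ real. We require disjoint discs $D_i=D(c_i,R_i)\subset D(0,\frac18)$ with $R_i\ge4|t_i|$. Let $\mu_i,\bar\mu_i,\xi_i$ be the displaced measures, and let $\bs=(s_i)$. We write $|\xi_i|$ for the norm of the noise \emph{before} displacement, and $\Phi_i$ for the corresponding weight.

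The Gibbs law of the assembly is the law of independent cells, reweighted by $\e^{-\beta V}$, where
$$V:=\sum_iQ_i^2\log\frac1{|t_i|}+\sum_{i\ne j}I(\mu_i,\mu_j).$$
Let $\langle\cdot\rangle_\bs$ be the expectation for independent cells, conditioned on their signs. Sweep each $\xi_i$ onto $\partial D_i$, call the sum of the swept measures $\check\xi$, and set
$$F(\bs):=\sum_{i\ne j}s_is_jI(\bar\mu_i,\bar\mu_j),\qquad W:=I(\check\xi,\check\xi).$$

\begin{lemma}\label{le:ass}
Suppose that the cell is $(w,P)$-quiet and that, in every state and for every $i$,
\begin{equation}\label{cross}
2\Big|\sum_{j\ne i}s_jI(\xi_i,\bar\mu_j)\Big|\le CP|Q_i|+\tfrac14P|\xi_i|.
\end{equation}
Then $W\ge2\|\sum_i\xi_i\|^2$, and
\begin{gather}
V\ge F(\bs)+W-\sum_i\Big(\tfrac12|\xi_i|^2+\tfrac14P|\xi_i|+CP|Q_i|\Big),\label{Vlow}\\
\tfrac12\e^{-\beta F(\bs)}\le\big\langle\e^{-\beta V};\text{ all }Q_i=0\big\rangle_\bs\le\big\langle\e^{-\beta V}\big\rangle_\bs\le2\e^{-\beta F(\bs)}.\label{sandwich}
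\end{gather}
\end{lemma}

\begin{proof}
Sweeping preserves moments, so the first claim is \eqref{green} with $r=\frac18$. Sweeping also preserves mutual interactions. Hence, by \eqref{green} in each $D_i$,
$$\sum_iQ_i^2\log\frac1{|t_i|}+\sum_{i\ne j}I(\xi_i,\xi_j)\ge W-\tfrac1{16}\sum_i|\xi_i|^2.$$
Expanding $\mu_i=s_i\bar\mu_i+\xi_i$ and using \eqref{cross} gives \eqref{Vlow}.

Since $CP\le\frac12\log w$, the bounds \eqref{quiet}, \eqref{phi} and \eqref{Vlow} give
$$\langle\e^{-\beta V}\rangle_\bs\le\e^{-\beta F(\bs)}(1+w^{-9}+w^{-\beta/2})^{w^5}\le2\e^{-\beta F(\bs)}.$$
For the lower bound, keep only the event that $Q_i=0$ and $|\xi_i|\le\beta^{-1}w^{-6}$ for all $i$. Its probability is at least $1-w^5(w^{-8}+w^{-\beta})$. On this event, \eqref{multi} and \eqref{cross} give $\beta|V-F(\bs)|\le Pw^{-1}+Cw^{-2}$.
\end{proof}

\paragraph{Blocks.}
Let $h:=1/(5w^4)$, and consider the centred rectangle of $h\Z[i]$ with $w$ columns and $w^4$ rows. Let $g:[-\frac1{10},\frac1{10}]\to[-1,1]$ be $100$-Lipschitz. Choose greedily a sign $\epsilon_y$ for the row at height $y$, so that all partial sums of $\epsilon_y-g(y)$ are at most $2$ in absolute value.

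The \emph{block} with profile $g$ has one copy of the cell at each point $c_i$ of the rectangle, with $R_i=h/4$ and $t_i=\epsilon_y\rho h$. Its sign $s'$ is the majority of the $s_i$. It is again a cell. Let $w'$ be the least odd integer above $w^{1+\lambda}$, so that $w'\le w^{1+2\lambda}$. Set $f_0^g:=0$ and
$$f^g_l:=l\int_{-1/10}^{1/10}g(y)(iy)^{l-1}\d y,\qquad l\ge1.$$

\begin{lemma}\label{le:block}
If the cell is $(w,P)$-quiet and $(w,P)$-tuned, then the block satisfies \eqref{quiet} with $(w',2P)$ in place of $(w,P)$. The moments of its signal are within $CPw^{-3}$ of $Pf^g$ in $\ell^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: alignment.} Write $d=(c_i-c_j)/h\in\Z[i]$ and $J:=\frac{35}4\rho^8|\bar m_4|^2$. As $\bar m_4$ is imaginary, \eqref{multi} gives
$$I(\bar\mu_i,\bar\mu_j)=-J\big(\Re d^{-8}+O(\rho)|d|^{-8}\big)+O(P^2)\big(w^{-1}|d|^{-3}+w^{-2}|d|^{-2}\big).$$
Let $B$ be the number of nearest neighbour bonds joining opposite signs. Join each pair of cells by a path that goes horizontally and then vertically. If the two signs differ, the path contains one of these $B$ bonds. For a given displacement $\pm d$, each bond lies on at most $|d|$ paths.

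We have $\sum_{|d|>1}|d|^{-7}<1$. Moreover, the sum of $w^{-1}|d|^{-2}+w^{-2}|d|^{-1}$ over the displacements of the rectangle is $O(w^{-1}\log w)$. So, if $F_+$ denotes the value of $F$ when all signs agree,
\begin{equation}\label{peierls}
F(\bs)-F_+\ge JB.
\end{equation}

We now check \eqref{cross}, again by \eqref{multi}. The moments of $\xi_i$ of positive order contribute at most
$$CP|\xi_i|\sum_d\big(\rho^5|d|^{-5}+w^{-1}|d|^{-2}\big)\le\tfrac14P|\xi_i|.$$
Because $\bar m_1$ is real, the charge $Q_i$ contributes at most
$$CP|Q_i|\sum_d\big(w^{-1}|\Re d|\,|d|^{-2}+w^{-1}|d|^{-2}+|d|^{-4}\big).$$
This is at most $CP|Q_i|$, since the sum of $|\Re d|\,|d|^{-2}$ along any column is bounded.

\emph{Step 2: the cost of a charge.} Let $Q=\sum_iQ_i$. We claim that, for an absolute $c_1\in(0,\frac12]$,
\begin{equation}\label{charge}
\tfrac12W\ge c_1\Big(2|Q|-\sum_i|Q_i|\Big)\log w.
\end{equation}
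Since $W\ge0$, we may assume by symmetry that $Q>0$ and that the bracket is positive. Let $S:=\{c_i:Q_i>0\}$. Let $\Pi$ be a $2$-Lipschitz map of the plane that moves points by at most $h$ and sends each $\overline D_i$ to $c_i$; a staircase function in each coordinate will do. Put
$$\psi(z):=\log_+\frac1{2\max(h,\dist(\Pi z,S))}.$$
This function is supported in the unit disc. It is constant on each $\overline D_i$ and maximal on $S$. Therefore
$$\int\psi\,\d\check\xi\ge Q\log\frac1{2h},\qquad\frac1{2\pi}\int|\nabla\psi|^2\le C\sum_i|Q_i|\log\frac1{2h}.$$
By \eqref{green} with $r=1$ and Dirichlet's principle, $W\ge2\theta\int\psi\,\d\check\xi-\frac{\theta^2}{2\pi}\int|\nabla\psi|^2$ for every $\theta$. The choice $\theta=1/C$ proves \eqref{charge}. We now fix $\lambda:=\min(c_1/4,1/20)$.

\emph{Step 3: a pointwise bound.} Let $\tilde\mu:=\sum_i\bar\mu_i$ and
$$\zeta:=\sum_i\mu_i-s'\tilde\mu=\sum_i(s_i-s')\bar\mu_i+\sum_i\xi_i.$$
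Expanding $(c_i+t_iz)^l$ gives
\begin{equation}\label{norms}
\|\bar\mu_i\|\le CPw^{-5},\qquad\|\xi_i\|\le C|Q_i|+Cw^{-4}|\xi_i|.
\end{equation}
Each bond lies on at most $Cw^9$ of the paths of Step 1, so at most $Cw^4B$ signs differ from the majority. Hence the first part of $\zeta$ has norm at most $CP\min(1,B/w)$. The second part has squared norm at most $W/2$.

We combine these bounds with \eqref{Vlow}, \eqref{peierls} and \eqref{charge}. Since $|Q|\le\sum|Q_i|$ and $2\lambda\le c_1/2$, the terms involving the charges add up to at most
$$\Big((1+2\lambda-2c_1)|Q|+c_1\sum_i|Q_i|\Big)\log w+CP\sum_i|Q_i|\le\Big(1-\frac{c_1}4\Big)\log w\sum_i|Q_i|.$$
With $\Psi:=\exp\beta(\frac12\|\zeta\|^2+3P\|\zeta\|)$, we obtain
\begin{equation}\label{master}
\Psi\,\e^{\beta P\|\zeta\|}\,w'^{\,\beta|Q|}\,\e^{-\beta(V-F_+)}\le\e^{-\beta JB/2}\prod_i\Phi_i\,w^{(1-c_1/4)\beta|Q_i|}.
\end{equation}

\emph{Step 4: averaging.} Let $\E'$ be the expectation in the block. By \eqref{sandwich} for the two constant sign vectors, every $X\ge0$ satisfies
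$$\E'[X]\le\sum_\bs\big\langle X\e^{-\beta(V-F_+)}\big\rangle_\bs.$$
Call a state \emph{regular} if $B=0$ and all the $Q_i$ vanish. A sign vector is determined, up to a global flip, by its set of unsatisfied bonds, and there are fewer than $2w^5$ bonds. Also $J\ge\rho^8\gamma\log w/C$. So \eqref{quiet}, \eqref{phi} and \eqref{master} give, for some $c_2=c_2(\rho,\gamma)>0$,
\begin{equation}\label{irreg}
\E'\big[\Psi\,\e^{\beta P\|\zeta\|}w'^{\,\beta|Q|};\text{ not regular}\big]\le Cw^{5-c_2\beta}\le\beta^{-2}w^{-30}.
\end{equation}
In the same way $\E'[\Psi]\le C$.

On regular states $\zeta=\sum_i\xi_i$, and \eqref{master} bounds $\Psi\e^{-\beta(V-F_+)}$ by $\prod_i\Phi_i$. The noise of a cell is centred, so Cauchy--Schwarz, \eqref{quiet} and \eqref{phi} give
$$\big\|\E[\xi\Phi;Q=0\mid s]\big\|^2=\big\|\E[\xi(\Phi-1);Q=0\mid s]\big\|^2\le\beta^{-2}w^{-20}\cdot w^{-9}.$$
Now expand $\|\sum_i\xi_i\|^2$, and use independence and \eqref{norms}. The diagonal and off-diagonal terms give
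$$\E'\big[\|\zeta\|^2\Psi;\text{ regular}\big]\le C\beta^{-2}w^{-20}\big(w^5w^{-8}+w^{10}w^{-8}w^{-9}\big).$$
Since $\|\zeta\|^2\le\e^{\beta P\|\zeta\|}$, adding \eqref{irreg} yields
\begin{equation}\label{lln}
\E'\big[\|\zeta\|^2\Psi\big]\le C\beta^{-2}w^{-23}.
\end{equation}

\emph{Step 5: conclusion.} The signal of the block is $\tilde\mu+\nu$, where $\nu:=\E'[s'\zeta\mid Q=0]$. By \eqref{irreg} and \eqref{lln}, $\|\nu\|^2\le C\beta^{-2}w^{-23}$. The noise of the block is $\xi'=\zeta-s'\nu$, and
$$\exp\beta\big(\tfrac12\|\xi'\|^2+2P\|\xi'\|\big)\le\e\,\Psi.$$
As $w'^{\,20}\le w^{22}$, both parts of \eqref{quiet} follow from \eqref{irreg} and \eqref{lln}.

It remains to compute $m_l(\tilde\mu)$. The dipole of copy $i$ contributes $l\,c_i^{l-1}\epsilon_yhP/w$. The higher moments of all the copies contribute $O(Pw^5h^2)=O(Pw^{-3})$ in $\ell^2$. Replacing $c_i$ by $iy$ costs $O(Pwh)=O(Pw^{-3})$. By summation by parts, replacing the sum over the rows by the integral against $g$ costs $O(Ph)$. Finally $\|\nu\|\le Pw^{-3}$.
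\end{proof}

We now iterate. Let $f:=f^g$ for $g(y)=\frac12(3(10y)^2-1)$. Then $f$ is real, $f_1=f_2=0$ and $f_3\ne0$.

\begin{proposition}\label{pr:cell}
For large $n$, one can compute in polynomial time an odd integer $w\in[n^3,n^4]$ and a cell with the following property. For every $\beta\ge\beta_0$ there is $P$ satisfying \eqref{standing} such that the cell is $(w,P)$-quiet and $\|\bar m-Pf\|_{\ell^2}\le CPw^{-3}$. The sites are rational with a common denominator $n^{O(1)}$, where the exponent depends on $\lambda$.
\end{proposition}

\begin{proof}
We start with an \emph{octagon}. Take the points $r(\pm u\pm iv)$ and $r(\pm v\pm iu)$, where $(u,v)$ is rational and close to $(\cos\frac\pi8,\sin\frac\pi8)$, and $r$ is rational and small in terms of $w_0$. Let $\epsilon_a$ be the sign of $\operatorname{Im}a^4$, and shift each point $a$ by $2\epsilon_ar^4/(\rho w_0)$. Let $s$ be the sign of $\sum\epsilon_aq_a$, with a coin deciding ties.

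Four points of a circle maximize the product of their distances only when they form a square. So the neutral states of least energy are $q=\pm\epsilon/2$, and the other neutral states lie above them by an absolute constant. All neutral states have $\|\mu\|=O(r)$. A charged state lies above the ground states by at least $\log(1/r)-C$, and it has $\|\xi\|\le C$. The state $\epsilon/2$ has
$$m_1=\frac{8r^4}{\rho w_0},\qquad m_2,m_3=O(rm_1),\qquad|m_4|\approx4r^4,$$
and its higher moments are $O(r^5)$. For large $\beta_0$ the octagon is therefore $(w_0,P_0)$-quiet and $(w_0,P_0)$-tuned, with $P_0$ as close to $8r^4$ as we wish. We set $\gamma:=(8r^4)^2/\log w_0$.

Given a $(w,P)$-quiet and $(w,P)$-tuned cell, form the block with profile
$$g(y)=\tfrac14\big(5(10y)^3-3(10y)\big)+\frac{5\theta}{\rho w'},$$
where $\theta$ is a rational number within $1/w$ of $(\log w'/\log w)^{1/2}$. Then
$$f^g_1=\frac\theta{\rho w'},\qquad f_2^g=0,\qquad|f_3^g|=\frac{f_1^g}{100},\qquad|f^g_4|=\frac8{35}10^{-4},\qquad\|f^g\|_{\ell^2}\le\frac14.$$
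By Lemma \ref{le:block}, the block is $(w',P')$-quiet and $(w',P')$-tuned, with $P'=\theta P(1+O(1/w))$. The ratio $P^2/\log w$ has changed by a factor $1+O(1/w)$. These errors have a small sum along the iteration, so \eqref{standing} is preserved.

Stop when $w\ge n^3$, and form one more block with the profile that defines $f$. The geometry does not depend on $\beta$. Since $\log w$ grows geometrically, the product of all the values of $w$ is $n^{O(1)}$. This bounds the denominator and the number of sites.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We reduce from Max-Cut, through the following result of \cite{BK}. There are $\varepsilon_0>0$ and a polynomial time map from 3-SAT formulas to pairs $(G,T)$, with $G$ a cubic graph on $n$ vertices, such that the maximal cut of $G$ is at least $T$ if the formula is satisfiable and less than $T-\varepsilon_0n$ otherwise. Taking disjoint copies, we may increase $n$ at will.

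The \emph{deficit} $\df$ of a cut is the maximal cut size minus its own size. The key ingredient is the following unconditional statement.

\begin{proposition}\label{pr:red}
There are constants $\beta_0$, $C_0$ and $n_0$ with the following property. Let $G$ be a cubic graph on $n\ge n_0$ vertices, and let $(\log N)^{10}\le n\le N^{1/C_0}$. In time polynomial in $N$ one can compute $k\le n^{C_0}$ pins $y$, and evaluate a decoder that turns $x\in\S^{N-k}$ and a string of fair coins into a cut.

For each string there is a closed set $\mathcal G\subset\S^{N-k}$ such that every configuration within $1/N$ of $\mathcal G$ is decoded to a cut with $\df\le\varepsilon_0n$. On average over the coins,
$$\P^y_{N,\beta}(x\notin\mathcal G)\le\e^{-\beta n^{1/10}}\qquad\text{for all }\beta\ge\beta_0.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
A cut of size at least $T-\varepsilon_0n$ certifies satisfiability. If the formula is satisfiable, a sampler followed by the decoder finds such a cut with probability at least $1/3$.

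Next, fix any string of coins. Then $\P^y_{N,\beta}(x\notin\mathcal G)\le A\e^{-\beta n^{1/10}}$, with $A$ independent of $\beta$. The complement of $\mathcal G$ is open, so letting $\beta\to\infty$ shows that all its points have energy at least $\min\HN(\cdot,y)+n^{1/10}$. When $n^{1/10}>c\log N$, every solution of the completion problem therefore lies in $\mathcal G$, and it decides the formula.

For (b), take $N=n^{\lceil C_0/\varepsilon\rceil}$, assuming as we may that $\varepsilon\le1$. For (a), start from a formula with $\nu$ variables. Arrange that $\nu^{20}\le n\le\nu^{O(1)}$, and take $N=2^{\lceil\sqrt\nu\rceil}$. Then $k\le(\log N)^C$, and a polynomial time algorithm would decide the formula in time $2^{O(\sqrt\nu)}$.
\end{proof}

We will also use a simple consequence of Bernstein's inequality. Given all the other particles, the density of one free particle is proportional to $\e^{-\beta U}$, where $\e^{-U}$ is a nonnegative polynomial of degree $N-1$ on $\S$. Hence
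\begin{equation}\label{bern}
U\le\min U+\log2\quad\text{on a cap of radius }1/(2N).
\end{equation}

\begin{proof}[Proof of Corollary \ref{co:main}]
Only the case $\beta\le1$ remains. \cite{ALOV} sample in polynomial time from the law proportional to $\det(\mathsf K_S)^\beta$ on sets $S$ of a given size, for any positive semidefinite $\mathsf K$ and any $0\le\beta\le1$.

Cut $\S$ into polynomially many pieces of diameter at most $N^{-20}$, and restrict the particles to one point per piece, weighted by the area of the piece. In stereographic coordinates this discrete gas has the above form, with $\mathsf K$ the Gram matrix of a weighted Vandermonde matrix. By \eqref{bern}, in both the discrete and the continuous gas, all distances involving a free particle exceed $N^{-10}$ with probability $1-o(1)$. On this event, moving the particles within their pieces changes $\HN$ by $o(1)$. So the two gases can be coupled to occupy the same pieces with probability $1-o(1)$.
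\end{proof}

We turn to Proposition \ref{pr:red}, which needs three lemmas. From now on $n$ is large, constants may depend on those of Section \ref{sec:amp}, and all estimates are uniform in $\beta\ge\beta_0$.

\paragraph{Wiring the graph.}

\begin{lemma}\label{le:wire}
Given $G$, one can compute in polynomial time a set $\cA$ of $2M\ge n$ sites in $\Z[i]\cap D(0,n^{C_1})$, and a sign $s_u$ for each vertex $u$, such that the resulting cut satisfies
$$\E\big[\e^{\beta\df}\mid Q=0\big]\le\e^{\beta+2n}.$$
The signs depend on coins and on the charges of disjoint sets of sites. The set $\cA$ is a union of octagons with centroids $c\in\Z[i]\setminus\cA$. Each octagon lies in a disc $D(c,\ell_c)$, and the discs $D(c,2\ell_c)$ are disjoint.
\end{lemma}

\begin{proof}
We assemble copies of the cell of Proposition \ref{pr:cell}. Number the vertices $u=1,\ldots,n$ and the edges $e=1,\ldots,3n/2$. Let $1/\delta$ be a large even integer.
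\begin{itemize}
\item The vertex $u$ is a horizontal wire at height $un$. It has a copy of scale $t=\rho$ at each abscissa in $\Z+\frac12$ between $0$ and $(3n/2+1)n$.
\item The edge $e$ is a vertical wire at abscissa $en$. It has a copy of scale $\rho\delta$ at each height $\delta(j+\frac12)$ between $0$ and $(n+1)n$.
\item If $e=\{u,v\}$ with $u<v$, two copies of the wire $e$ are shrunk by the factor $0.9$. They are the one just above the wire $u$ and the one just below the wire $v$.
\end{itemize}
There are $O(n^3)$ copies, and we give them discs of radii $1/4$ and $\delta/4$. A dilation does not change the law conditioned on $Q=0$. So we may shrink this picture into an assembly, and dilate it to integer coordinates at the end. The statement about octagons holds by construction.

Since $w\ge n^3$, replacing the moments $\bar m$ by $Pf$ changes $F$ by $o(1)$, and it changes the left side of \eqref{cross} by $o(P)|\xi_i|$. After this replacement the potential of a copy decays like the inverse cube of the distance. This is summable along all the wires, so \eqref{cross} holds. With $d=c_i-c_j$, formula \eqref{multi} gives
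$$I_{ij}:=I(\bar\mu_i,\bar\mu_j)=-\tfrac{10}3f_3^2P^2(t_it_j)^3\big(\Re d^{-6}+O(\rho)|d|^{-6}\big).$$
Moreover $I_{ij}$ is exactly even in $\operatorname{Im}d$, because $f$ is real.

Neighbours prefer equal signs on a horizontal wire and opposite signs on a vertical one. On vertical wires we therefore write $s_j=(-1)^j\tau_j$. A \emph{wall} is a bond of a wire across which $s$, respectively $\tau$, changes. Let $B$ be the number of walls, and let $s_u$ and $\tau_e$ be the values at the first copy of each wire. We now estimate the four parts of $F$; the constants $C$ here do not depend on $\delta$.

\emph{Within a wire.} Since $0.9^3>0.7$ and $\sum_{l\ge2}l^{-5}<0.04$, each wall costs at least $J':=f_3^2P^2\rho^6$.

\emph{Parallel wires.} Their total interaction is $O(P^2n^{-2})=o(1)$.

\emph{Crossings, ignoring the shrinking.} Reflection in a horizontal wire preserves $I_{ij}$ and reverses $(-1)^j$. So for a horizontal copy $i$, the sum $\sum_j(-1)^jI_{ij}$ over an infinite vertical wire is zero. Truncating the wires creates a total error $O(P^2n^{-2})$. We may therefore replace $\tau_j$ by $\tau_j-\tau_{j_0}$, where $j_0$ is adjacent to the crossing. This difference vanishes unless a wall lies between $j_0$ and $j$. Summing $|I_{ij}|$ over the pairs affected by a given wall gives at most $C\delta^2J'$.

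\emph{The shrunk copies.} Shrinking a copy $j$ changes $\sum_iI_{ij}$, summed over the adjacent horizontal wire, by $\Delta+O(P^2n^{-5})$. By evenness $\Delta$ is the same for all these copies. It is positive and of order $\delta^3J'$, because $\sum_i\Re d^{-6}$ is close to $\sum_{l\in\Z}(l+\frac12)^{-6}$. The other horizontal wires contribute $O(P^2n^{-5})$. The two shrunk copies of an edge have indices $j$ of opposite parity. If the wires $e$, $u$ and $v$ have no wall, these copies thus contribute $2\Delta\tau_e(s_u-s_v)$. Otherwise this value is wrong by at most $C\delta^3J'$, and each wire is involved for at most three edges.

For small $\delta$ we conclude that, for some constant $F_0$,
$$F(\bs)\ge F_0+2\Delta\sum_{e=\{u,v\}}\tau_e(s_u-s_v)+\tfrac12J'B-o(1),$$
with equality up to $o(1)$ when $B=0$. The minimum of the sum over $\tau$ is minus twice the size of the cut. Since $P^2\ge\frac\gamma2\log n$, we have $4\Delta\ge1$ for large $n$. Hence $F-\min F\ge\df+\frac12J'B-1$. By \eqref{sandwich},
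$$\E[\e^{\beta\df}\mid Q=0]\le4\,\e^\beta\,2^{5n/2}\big(1+\e^{-\beta J'/2}\big)^{O(n^3)}\le\e^{\beta+2n}.\qedhere$$
\end{proof}

\paragraph{Extra particles.}
On the sphere a site will be a potential well, and $q_a+\frac12$ will be the number of particles in it. A well may hold several particles, and the total charge need not vanish. We therefore allow $q_a\in\{-\frac12,\frac12,\frac32,\ldots\}$ and set
$$\cE_\Theta(q):=\cE(q)+\Theta\sum_a\big(q_a^2-\tfrac14\big).$$
The signs $s_u$ read every positive charge as $\frac12$. Call $q$ \emph{simple} if all $q_a=\pm\frac12$.

\begin{lemma}\label{le:surg}
There is $C_2$, depending only on $C_1$, such that for $\Theta\ge C_2\log n$ and every integer $|Q_0|\le n^{1/4}$, on average over the coins,
$$\sum_{Q=Q_0}\e^{\beta\df-\beta\cE_\Theta}\le\e^{2n+C\beta\sqrt n\log n}\sum_{Q=Q_0,\ q\text{ simple}}\e^{-\beta\cE}.$$
\end{lemma}

\begin{proof}
Let $|Q|\le n^{1/4}$, so that there are both empty and occupied sites. Put
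$$\phi_a:=-\sum_{a'\ne a}q_{a'}\log|a-a'|,\qquad\psi_a:=\phi_a+q_a\log M.$$
Spread each charge on the circle of radius $1/M$ around its site. Since $\sum|q_a|\le3M$, the resulting potential equals $\psi_a+O(1)$ on the circle around $a$.

Add the charge $-Q$ to the circle of an empty site. The potential now vanishes at infinity, and it is superharmonic away from the circles of the empty sites. So it attains its minimum on one of these circles. The same argument applies to the maximum and the occupied sites. Thus, with $\ell=C\log n$ large enough, there are an empty site $a_-$ and an occupied site $a_+$ such that
$$\psi_{a_-}\le\min\big(0,\min_a\psi_a\big)+\ell(1+|Q|),\qquad\psi_{a_+}\ge-\ell(1+|Q|).$$

Adding a particle at an empty site $a$ changes $\cE_\Theta$ by $2\phi_a$. Removing one from an occupied site $a$ changes it by $-2\phi_a-\Theta(2q_a-1)$. If $\Theta\ge7\ell$, we obtain two kinds of moves.
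\begin{enumerate}
\item[(i)] Adding a particle at $a_-$, or removing one at $a_+$, raises $\cE_\Theta$ by at most $3\ell(1+|Q|)$. These moves preserve simplicity.
\item[(ii)] If $Q=0$ and $q_a\ge\frac32$, moving a particle from $a$ to $a_-$ changes $\cE_\Theta$ by at most $5\ell-(2q_a-1)(\Theta-\ell)\le-\Theta$.
\end{enumerate}
For fixed coins a move changes the deficit by at most $6$. Each state arises by one move from at most $4M^2$ states.

Using (i) $|Q_0|$ times, we bound the left side of the lemma by $\e^{C\beta\sqrt n\log n}$ times the same sum over $Q=0$. Each move (ii) lowers $\sum_a(q_a-\frac12)_+$ by one, and $4M^2\e^{6\beta-\beta\Theta}\le\frac12$. So the sum over $Q=0$ is at most twice its simple part. To this part we apply Lemma \ref{le:wire}. Finally, we use (i) again to return from simple neutral states to simple states of charge $Q_0$.
\end{proof}

\paragraph{The pins.}
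Set $\eta:=\lceil n^{1/10}\rceil\ge\log N$, $K:=\eta^2$ and $r_0:=K^2$. Let $r_1$, $L$ and $R$ be integer powers of $n$, each large enough in terms of $C_1$ and of the preceding ones. Take $C_0$ large enough that $N\ge R^5$, and let $\Omega:=(-R-\frac12,R+\frac12)^2$.

We identify $z\in\C$ with the inverse stereographic image of $\kappa z$. Up to a constant,
$$\HN=\sum_i\mathcal V(z_i)-\sum_{i\ne j}\log|z_i-z_j|,\qquad\mathcal V(z):=(N-1)\log(1+\kappa^2|z|^2).$$
We choose a rational $\kappa\approx\sqrt{\pi/N}$ such that $4\pi\le\Delta\mathcal V\le4\pi+R^{-2}$ on $\Omega$.

Since the discs $D(c,\ell_c)$ are disjoint,
\begin{equation}\label{pack}
\sum_c\frac{\ell_c^2}{(\ell_c+|z-c|)^2}\le C\log n\qquad\text{for all }z\in\C.
\end{equation}
Expanding each octagon about its centroid, we deduce that
$$\theta_a:=\sum_{a'\ne a}\log|a-a'|-8\sum_c\log|a-c|=O(\log n).$$
The pins are the points of $\Z[i]\cap\Omega$, modified as follows.
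\begin{itemize}
\item For each site $a$, move the points $La+j$, $1\le j\le K$, to $La+j+4K+\frac12$. This digs a potential well.
\item For each site $a$, move $La+ir_1$ to $La+ir_a$, where $r_a\in\Z+\frac12$ is within $1$ of $r_1\e^{-\theta_a/2}$. This adjusts the depth of the well.
\item For each centroid $c$, delete the four points $Lc+j$, $0\le j\le3$.
\end{itemize}
This leaves $k=(2R+1)^2-M$ rational pins. The \emph{well} of $a$ is the disc $\overline D(La,r_0)$. Let $p_a:=La+\frac i2$, and let $S_a$ be the circle of radius $\frac14$ around $p_a$. Define
$$b(z):=2\int_\Omega\log|z-z'|\,\d z'-2\sum_{\text{pins }y}\log|z-y|-\sum_a\log\max\big(|z-p_a|,\tfrac14\big).$$
The total charge here is zero, so $b$ is harmonic at infinity. We claim that
\begin{equation}\label{relief}
b(z)=2\log_+\frac1{\dist(z,\text{pins})}+\begin{cases}O(\log n)&\text{outside the wells},\\O(K\log n)&\text{in the wells},\end{cases}
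\end{equation}
and that
\begin{equation}\label{deep}
b\le-K+C\log n\quad\text{on each }S_a.
\end{equation}
To see this, split $b$ according to the construction.

The unmodified lattice contributes the sum of $\varphi(z-y)$ over $y\in\Z[i]\cap\Omega$. Here
$$\varphi(z):=2\int_{[-1/2,1/2]^2}\log|z-z'|\,\d z'-2\log|z|,$$
which is $O(|z|^{-4})$ by fourfold symmetry. The sum is thus bounded apart from its poles. For $|z|\le R/2$ it is within $O(R^{-2})$ of a $\Z[i]$-periodic function $\varphi_{\rm per}$.

The first modification contributes $\omega(z-La)$ for each site, where
$$\omega(z):=2\sum_{j=1}^K\log\frac{|z-j|}{|z-j-4K-\frac12|}.$$
This is $O(K^2/|z|)$ for $|z|\ge r_0$, and at most $-2K\log3$ on $S_a-La$. The second modification contributes $O(\log n)$ near its own site, apart from its poles, and a negligible amount elsewhere. The deleted pins and the last sum in $b$ have the same mass in each octagon, and the same barycentre up to $O(1)$. By \eqref{pack} they contribute $O(\log n)$, apart from the poles. The poles at removed pins cancel those of the lattice. This proves \eqref{relief} and \eqref{deep}.

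\paragraph{The free particles.}
Call a free particle \emph{inner} if $|z|<R/4$, and \emph{outer} otherwise. Let $M+Q_0$ be the number of inner particles, and set
$$v(z):=\mathcal V(z)-2\int_\Omega\log|z-z'|\,\d z'-2\sum_{x\text{ outer}}\log|z-x|.$$

\begin{lemma}\label{le:plasma}
With probability at least $1-\frac12\e^{-\beta\eta}$ under $\P^y_{N,\beta}$, every inner particle lies in a well, and
\begin{equation}\label{outer}
|Q_0|\le n^{1/4},\qquad|\nabla v|\le n/R\quad\text{on }D(0,R/16).
\end{equation}
\end{lemma}

\begin{proof}
Let $U(p):=-2\sum\log\|p-x\|$, summed over all $N$ points. For a free particle $x$, let $U_x$ be the same sum without $x$. By \eqref{bern} and a union bound, the event
\begin{equation}\label{stable}
U_x(x)\le\min U_x+5\eta\qquad\text{for every free particle }x
\end{equation}
fails with probability at most $20N^32^\beta\e^{-5\beta\eta}\le\frac12\e^{-\beta\eta}$. We assume \eqref{stable} and argue deterministically.

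\emph{Lower bound.} Let $\tilde U$ be $U$ or one of the $U_x$. In $\Omega$, away from the circles $S_a$, we have $\Delta(\tilde U-b)\le2R^{-2}$. So $\tilde U-b-|z|^2/(2R^2)$ is superharmonic there. By \eqref{relief} and \eqref{deep}, $\tilde U-b-\min\tilde U$ is at least $-C\log n$ on $\partial\Omega$ and at least $K-C\log n$ on every $S_a$. Fix a site $a$, and compare with
$$K\,\frac{\log(R/2)-\log\max(|z-p_a|,\frac14)}{\log(2R)},$$
which is at most $K$ everywhere and nonpositive on $\partial\Omega$. The minimum principle gives
\begin{equation}\label{barrier}
\tilde U-b\ge\min\tilde U+\frac K{C\log n}-C\log n\qquad\text{on }D(0,R/4).
\end{equation}
Outside the wells $b\ge-C\log n$. Since $K=\eta^2$, an inner particle outside the wells would contradict \eqref{stable}.

\emph{Upper bound.} Let $u:=U-b$ and $m:=\min U$. By the choice of $\kappa$, the function $u$ is subharmonic on the whole sphere away from the free particles. Let $\bar u(p)$ be its average on the cap of radius $1/N$ centred at $p$. Then $\bar u$ is continuous, and subharmonic outside the caps of radius $1/N$ around the free particles. So it attains its maximum at a point $p$ within $1/N$ of some free particle $x$.

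The spherical Laplacian of $U_x$ is at most $N$, and $U_x(x)\le m+2\log2+5\eta$. Hence the average of $U-m$ on the cap of radius $2/N$ around $x$ is at most $C\eta$. As $U-m\ge0$, its average on the cap of radius $1/N$ around $p$ is at most four times larger. With \eqref{relief} we obtain $\bar u\le m+CK\log n$ everywhere.

No free particle lies near the annulus $R/16\le|z|\le R/8$, so $u\le\bar u$ there. Together with \eqref{barrier} this gives $|u-m|\le CK\log n$ on the annulus.

\emph{Conclusion.} On the annulus, up to a constant and an error $O(R^2/N)$,
$$u=v-2\sum_{x\text{ inner}}\log|z-x|+\sum_a\log|z-p_a|.$$
Moreover $0\le\Delta v\le R^{-2}$ on $D(0,R/4)$. Comparing the means of $u$ on the two boundary circles gives $|Q_0|\le CK\log n\le n^{1/4}$. For $R$ large, the two sums then equal $-2Q_0\log|z|+O(1)$ on the annulus. So the oscillation of $v$ on the circle $|z|=R/8$ is at most $CK\log n$. The interior gradient estimate completes the proof.
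\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:red}]
The decoder sets $q_a=\frac12$ if some free particle lies within $2r_0$ of $La$, and $q_a=-\frac12$ otherwise. It returns the cut $(s_u)$. Let $\mathcal G$ be the set of configurations whose inner particles all lie in wells and whose cut has $\df\le\varepsilon_0n$. This set is closed. Moving the particles of such a configuration by $1/N$ on the sphere does not change the cut.

Condition on outer particles that satisfy \eqref{outer}; this property depends on them alone. There are then $M+Q_0\le2M$ inner particles. The pins, the outer particles and $\mathcal V$ create at a point $z$ of the well of $a$ the potential
$$\text{const}+(\varphi_{\rm per}+\omega)(z-La)+\theta_a+8\sum_c\log|a-c|+o(1/M).$$
The error is $o(1/M)$ by \eqref{outer} and the choice of $r_1$, $L$ and $R$. By the definition of $\theta_a$, the two terms before the error add up to $\sum_{a'\ne a}\log|a-a'|$.

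Two particles in distinct wells $a$ and $a'$ have $\log|z-z'|=\log(L|a-a'|)+o(M^{-2})$. Two particles in the same well are at distance at most $2r_0$. Suppose that all inner particles lie in wells, with $q_a+\frac12$ of them in the well of $a$, and put $\Theta:=\log(L/2r_0)$. Writing $a(x)$ for the well of $x$, we obtain
$$\HN\ge\text{const}+\sum_{x\text{ inner}}(\varphi_{\rm per}+\omega)\big(x-La(x)\big)+\cE_\Theta(q)-o(1),$$
with equality up to $o(1)$ when $q$ is simple. For $L$ large, $\Theta\ge C_2\log n$.

On $\Omega$ the density of $\sigma$ is constant up to a factor $1+o(1/M)$. Integrating a particle over its well therefore gives the same factor for every well. The number of labellings of the particles is largest when $q$ is simple. Hence the conditional probability that all inner particles lie in wells and $\df>\varepsilon_0n$ is at most
$$2\e^\beta\,\e^{-\beta\varepsilon_0n}\,\frac{\sum_{Q=Q_0}\e^{\beta\df-\beta\cE_\Theta}}{\sum_{Q=Q_0,\ q\text{ simple}}\e^{-\beta\cE}}.$$
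By Lemma \ref{le:surg}, the average of this bound over the coins is at most
$$\exp\big(-\beta\varepsilon_0n+2n+C\beta\sqrt n\log n\big).$$
This is less than $\frac12\e^{-\beta\eta}$ when $\beta_0\ge4/\varepsilon_0$. Adding the exceptional probability of Lemma \ref{le:plasma} proves the proposition.
\end{proof}

\end{document}
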